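\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmmain}{Theorem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\q}{\mathcal{Q}}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of orbit coherence in centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of Britnell and Wildon: the orbit
partitions of the permutations commuting with a given permutation~$g$ are
closed under meets, and also under joins provided that $g$ has only finitely
many orbits of each size other than~$1$. Both statements follow from a single
lemma, which says that the cycles of a permutation can be split along any finer
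partition without loss of symmetry. The same lemma extends the statement about
meets to the centralizer of an arbitrary set of permutations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a set, finite or infinite. For $a\in\Sym(\Omega)$ write
$\pi(a)$ for the partition of $\Omega$ into the orbits of $a$, and for
$G\le\Sym(\Omega)$ put $\pi(G)=\{\pi(a)\mid a\in G\}$. The notation
$\p\preccurlyeq\q$ means that the partition $\p$ \emph{refines} $\q$, that is,
each part of $\p$ lies inside a part of $\q$. In this order any two partitions
have a greatest lower bound $\p\wedge\q$, their \emph{meet}, and a least upper
bound $\p\vee\q$, their \emph{join}. In particular, the parts of
$\pi(a)\vee\pi(b)$ are the orbits of the group $\langle a,b\rangle$.

The following terms were introduced by Britnell and Wildon \cite{BW}.

\begin{definition*}
A group $G\le\Sym(\Omega)$ is called
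\begin{enumerate}
\item \emph{join-coherent} if $\pi(a)\vee\pi(b)\in\pi(G)$ for all $a,b\in G$;
\item \emph{meet-coherent} if $\pi(a)\wedge\pi(b)\in\pi(G)$ for all $a,b\in G$.
\end{enumerate}
\end{definition*}

Our purpose is to give a simpler proof of the central theorem of their paper,
\cite[Theorem~3]{BW}. Here and below, $\Cent$ denotes the centralizer in
$\Sym(\Omega)$.

\begin{thmmain}[Britnell and Wildon]\label{thm:main}
Let $g$ be a permutation of a set $\Omega$, having $n_k$ orbits of size $k$ for
each $k\in\{1,2,\ldots\}\cup\{\infty\}$.
\begin{enumerate}
\item[(a)] The group $\Cent(g)$ is meet-coherent.
\item[(b)] It is also join-coherent if $n_2,n_3,\ldots$ and $n_\infty$ are all
finite.
\end{enumerate}
\end{thmmain}

When $\Omega$ is finite the whole argument is as follows. Suppose that $z$
commutes with $g$, that $\p\preccurlyeq\pi(z)$, and that $g$ permutes the parts
of $\p$. Send each point $x$ to the first of $xz,xz^2,\ldots$ that lies in the
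same part as $x$. The resulting permutation has orbit partition $\p$, and it
commutes with $g$ because it is defined from $z$ and $\p$ alone. Now let
$a,b\in\Cent(g)$. For $\p=\pi(a)\wedge\pi(b)$, take $z=a$. For
$\p=\pi(a)\vee\pi(b)$, form $z$ by interleaving the $k$-cycles of $g$ into a
single cycle, for each $k$. Infinite sets require only a second rule, for parts
to which $z$ fails to return, and a remark about the fixed points of~$g$.

The proof of (a) makes no use of the cycle structure of $g$. It therefore gives
the following stronger result, which is not stated in \cite{BW}.

\begin{thmmain}\label{thm:sets}
Let $S$ be any subset of $\Sym(\Omega)$. Then $\pi(\Cent(S))$ contains the meet
of every non-empty family of its members.
\end{thmmain}

\subsection*{Further remarks and background}

The proof of Theorem~\ref{thm:main} in \cite[Section~6]{BW} first writes
$\Cent(g)$ as a direct product of wreath products, and uses a result on direct
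products to reduce to the case where all orbits of $g$ have the same size. Its
main step, \cite[Lemma~6.2]{BW}, characterizes the members of $\pi(\Cent(g))$
in this case by three conditions. Their sufficiency is proved by choosing
coordinates for each orbit of $g$ on the parts of the partition, defining a
permutation in these coordinates, and then verifying that it commutes with $g$
and has the right orbits. Finally the three conditions are checked for meets
and for joins. A second route to (b) goes through a description of the orbit
partitions in a wreath product \cite[Section~5]{BW}. We know of no other
proofs.

The argument given here needs neither the structure of the centralizer nor a
characterization of its orbit partitions. We retain from \cite{BW} the
observations that $g$ preserves the meet and the join and that the parts of the
join are countable, and in (b) we too sort the orbits of $g$ by size.
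Interleaving cycles is the standard way to extract a root of a permutation, and
it is also what the construction in \cite[Lemma~6.2]{BW} does for the partition
with one part. The saving in (b) is that this easiest case turns out to be the
only one required.

The devices used to split cycles are also well known. The first-return map is
the induced transformation of ergodic theory \cite{Kakutani}; applied to the
cycle $(1\;2\;\ldots\;n)$ it gives the usual way of regarding a non-crossing
partition as a permutation \cite{Biane}. Converting orderings of the classes of
an equivalence relation into a single permutation, with separate treatment of
the classes that have an endpoint, is familiar from the theory of hyperfinite
Borel equivalence relations; see \cite{DJK}. Our contribution is to notice that
these constructions respect symmetry in just the way that
Theorem~\ref{thm:main} demands. No result from any of these sources is assumed.

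\subsection*{Outline}

Section~\ref{sec:refinements} contains the lemma on splitting cycles. In
Section~\ref{sec:centralizers} we deduce the two theorems, and for completeness
show why the hypothesis in Theorem~\ref{thm:main}(b) cannot be weakened.

Permutations act on the right. A permutation \emph{preserves} a partition if it
permutes its parts. A \emph{cycle on} a set is a permutation of that set with
exactly one orbit.

\section{Refinements of orbit partitions}\label{sec:refinements}

Any listing $p_0,p_1,p_2,\ldots$ of a non-empty countable set, without
repetitions, determines a cycle on that set, namely
\begin{equation}\tag{$\star$}
(\;\ldots\; p_4\;\, p_2\;\, p_0\;\, p_1\;\, p_3\;\, p_5\;\ldots\;).
\end{equation}
If the list is finite then the cycle closes up in the usual way, so that four
points give $(p_2\; p_0\; p_1\; p_3)$.

\begin{lemma}\label{lemma:split}
Let $z\in\Sym(\Omega)$ and let $\p\preccurlyeq\pi(z)$. There exists
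$c\in\Sym(\Omega)$ such that $\pi(c)=\p$, and such that $c$ commutes with every
$g\in\Cent(z)$ that preserves $\p$.
\end{lemma}

\begin{proof}
Order each infinite orbit of $z$ by $\cdots<xz^{-1}<x<xz<\cdots$. On each part
$P$ of $\p$ we define $c$ by one of two rules.
\begin{enumerate}
\item Suppose that $P$ lies in a finite orbit of $z$, or is unbounded in both
directions in an infinite one. Write this orbit as a cycle of $z$, delete the
points outside $P$, and let $c$ act on $P$ as the cycle that remains. Thus for
$x\in P$, the point $xc$ is the first of $xz,xz^2,\ldots$ to lie in $P$.
\item Otherwise $P$ lies in an infinite orbit and has a least or a greatest
element. List $P$ as $p_0,p_1,\ldots$, in increasing order if it has a least
element and in decreasing order if not. Let $c$ act on $P$ as the
cycle~$(\star)$.
\end{enumerate}
Each rule gives a cycle on $P$, so $c$ is a permutation and $\pi(c)=\p$.

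Let $g\in\Cent(z)$ preserve $\p$. Since $(xz^i)g=(xg)z^i$, the permutation $g$
maps orbits of $z$ onto orbits of $z$, respecting the order on the infinite
ones. Hence the parts $P$ and $Pg$ fall under the same rule. Under (1), we have
$xz^i\in P$ if and only if $(xg)z^i\in Pg$, so $c$ moves $x$ and $xg$ by the
same power of $z$. Under (2), the list for $Pg$ is $p_0g,p_1g,\ldots$. In
either case $(xg)c=(xc)g$ for all $x\in P$.
\end{proof}

\section{Centralizers}\label{sec:centralizers}

We recall the statement of Theorem~\ref{thm:main}. To prove it we have only to
choose $z$.

\setcounter{thmmain}{0}
\begin{thmmain}[Britnell and Wildon]
Let $g$ be a permutation of a set $\Omega$, having $n_k$ orbits of size $k$ for
each $k\in\{1,2,\ldots\}\cup\{\infty\}$.
\begin{enumerate}
\item[(a)] The group $\Cent(g)$ is meet-coherent.
\item[(b)] It is also join-coherent if $n_2,n_3,\ldots$ and $n_\infty$ are all
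finite.
\end{enumerate}
\end{thmmain}

\begin{proof}
Let $a,b\in\Cent(g)$, and let $\p$ be $\pi(a)\wedge\pi(b)$ in (a) and
$\pi(a)\vee\pi(b)$ in~(b). Since $g$ preserves $\pi(a)$ and $\pi(b)$, it
preserves $\p$. By Lemma~\ref{lemma:split} it is enough to find a permutation
$z$ commuting with $g$ such that $\p\preccurlyeq\pi(z)$.

For (a), take $z=a$.

For (b), let $\Omega_k$ be the union of the orbits of $g$ of size $k$. Both $a$
and $b$ permute these orbits, so each part of $\p$ lies in a single $\Omega_k$.
We define $z$ separately on each non-empty $\Omega_k$.

If $k\ne1$ then $n=n_k$ is finite. Let $A=\Z/nk\Z$ if $k$ is finite, and $A=\Z$
if $k=\infty$. The translation $x\mapsto x+n$ of $A$ has $n$ orbits, each of
size $k$, so we may identify $\Omega_k$ with $A$ in such a way that $g$ acts as
this translation. Let $z$ act as $x\mapsto x+1$. This commutes with $g$, and
has the whole of $\Omega_k$ as an orbit.

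On $\Omega_1$ every permutation commutes with $g$. Each part of $\p$ in
$\Omega_1$ is countable, being an orbit of $\langle a,b\rangle$, so we may let
$z$ act on it as a cycle of the form~$(\star)$. Then $z$ commutes with $g$ and
$\p\preccurlyeq\pi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $\p$ be the meet of the family, and let $\pi(z)$ be one of its members,
where $z\in\Cent(S)$. Then $\p\preccurlyeq\pi(z)$. Each $g\in S$ commutes with
$z$, and preserves $\p$ because it preserves every member of the family. So the
permutation $c$ of Lemma~\ref{lemma:split} lies in $\Cent(S)$ and has orbit
partition~$\p$.
\end{proof}

There is no such extension for joins, even when $\Omega$ is finite. The regular
Klein four-group is its own centralizer in $S_4$, and it is not join-coherent,
since it is transitive and generated by two elements but contains no $4$-cycle.

We finish with the converse of Theorem~\ref{thm:main}(b), which is
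\cite[Proposition~6.3]{BW}. The example is that of Britnell and Wildon; we
verify it directly.

\begin{proposition}
If $n_k$ is infinite for some $k\ne1$, possibly $k=\infty$, then $\Cent(g)$ is
not join-coherent.
\end{proposition}

\begin{proof}
Let $M=\Z/k\Z$ if $k$ is finite, and $M=\Z$ otherwise. We may identify a union
$X$ of orbits of $g$ with $\Z\times M$, so that $(i,j)g=(i,j+1)$. Define
$a\in\Cent(g)$ to act by $(i,j)a=(i+1,j)$ on $X$ and to fix all other points.
Then $X$ is a part of $\pi(a)\vee\pi(g)$.

Suppose that $X$ is an orbit of some $c\in\Cent(g)$, and let $x\in X$. Then
$xg=xc^m$ for some $m$, and $m\ne0$ because $xg\ne x$. Hence
$(xc^i)g=xc^{i+m}$ for all $i\in\Z$, and so $g$ has at most $|m|$ orbits on
$X$. This is a contradiction.
\end{proof}

\end{document}
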